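\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Strong generators and saturatedness]
{Strong generators and saturatedness via the five lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{saturation, strong generators, representability, filtered colimits}

\begin{document}

\begin{abstract}
Bondal and Van den Bergh proved that an $\Ext$-finite Karoubian triangulated
category with a strong generator is saturated. We give a short proof in which
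no resolution is constructed. Every cohomological functor is a filtered colimit
of representable ones. Under the hypotheses of the theorem, the five lemma
shows that this colimit commutes with arbitrary products. It follows formally
that the functor is a direct summand of one of the terms.
\end{abstract}

\maketitle

\section{Introduction and motivation}

We work over a field $k$, and functors on $k$-linear categories are understood
to be $k$-linear. Let $\Dscr$ be a $k$-linear triangulated category. A
contravariant cohomological functor $H:\Dscr\to\Vect(k)$ has \emph{finite type}
when $\bigoplus_{m\in\ZZ}H(X[m])$ is finite dimensional for each $X\in\Dscr$.
One calls $\Dscr$ \emph{$\Ext$-finite} when all the representable functors
$h_A=\Hom(-,A)$ have finite type, and \emph{Karoubian} when its idempotents
split. An object $E$ is a \emph{strong generator} when all objects of $\Dscr$
can be built from $E$ using shifts, finite sums, summands and a bounded number
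of cones (see \S\ref{sec:strong}).

Our subject is the following theorem of Bondal and Van den Bergh.

\begin{theorem}[{\cite[Theorem 1.3]{BV}}]\label{thm:main}
Let $\Dscr$ be an $\Ext$-finite Karoubian triangulated category with a strong
generator. Then $\Dscr$ is saturated: each contravariant cohomological functor
$H:\Dscr\to\Vect(k)$ of finite type is representable.
\end{theorem}

The earlier proofs that we know are modelled on Brown representability. They
build successive approximations $h_{A_i}\to H$ by choosing generators for a
kernel and taking a cone, and they then determine how accurate each
approximation is. In \cite[\S\S2.3--2.4]{BV} this is done by means of
$n$-resolutions. Rouquier \cite[\S4]{Rouquier} and Letz \cite{Letz}, who allow
more general base rings, use almost constant systems. Shorter proofs were found
by Neeman \cite[\S5]{Neeman} and by Modoi \cite[\S2]{Modoi}. Both show by
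induction that some approximation is surjective. Modoi, for instance, does this
by a diagram chase which gains one cone at a time. He then applies the
construction a second time, to the kernel of the surjection, and concludes with
a criterion for finitely presented functors.

\medskip

The purpose of this note is to show that the construction of approximations and
the analysis of their accuracy can both be dropped. Here is the idea. For
formal reasons any cohomological functor is a filtered colimit
$H=\varinjlim_i h_{A_i}$, and \emph{any} such expression will serve. We test it
on infinite families of objects $(X_s)_s$, that is, we consider the map
\[
\varinjlim_i\prod_s\Hom(X_s,A_i)\longrightarrow\prod_s H(X_s).
\]
If the $X_s$ are shifts of $E$, this map is bijective, because a power of a
finite dimensional vector space is a tensor product. Strong generation says
that a whole family can be built from such families in finitely many steps. So
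by the five lemma the map is always bijective. Taking the $A_i$ themselves as
test objects, we find that the identity of $H$ factors through some $h_{A_i}$.

\medskip

Testing finiteness on infinite products is an old device in module theory. Our
model is Lenzing's theorem \cite{Lenzing} that a module $M$ is finitely
presented if and only if $M\otimes-$ preserves products. The final step
imitates the usual proof that finitely presented flat modules are projective,
which appears in the present context in \cite[Proposition 1.3]{Modoi}. Our
contribution is the observation that, in the presence of a strong generator,
the test on products reduces to the five lemma. None of the results quoted in
this introduction is used below. We rely only on Yoneda's lemma, the five
lemma, and the exactness of products and of filtered colimits of vector spaces.

\section{Generators and products in triangulated categories}

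\subsection{Strong generators}\label{sec:strong}
We recall the notation of \cite[\S2.2]{BV}. For classes of objects $\Ascr$ and
$\Bscr$, let $\Ascr\star\Bscr$ consist of those $X$ for which there is an exact
triangle $Y\to X\to Z\to Y[1]$ with $Y\in\Ascr$ and $Z\in\Bscr$. Given
$E\in\Dscr$, let $\langle E\rangle_1$ consist of the direct summands of finite
sums of shifts of $E$. For $n>1$, let $\langle E\rangle_n$ consist of the
direct summands of objects of
$\langle E\rangle_{n-1}\star\langle E\rangle_1$. All these classes are stable
under shifts. The object $E$ is a strong generator if
$\Dscr=\langle E\rangle_n$ for some $n$.

Up to isomorphism a cone is determined by a morphism, and a summand by an
idempotent. Hence a category with a strong generator has only a set of
isomorphism classes. Passing to an equivalent category, we assume from now on
that $\Dscr$ is small.

\subsection{Cohomological functors as colimits}
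The next lemma is standard (see for example \cite[Lemma 1.4]{Krause}) and
involves no finiteness hypothesis. We include its proof.

\begin{lemma}\label{lem:colim}
Every contravariant cohomological functor $H:\Dscr\to\Vect(k)$ is a filtered
colimit of representable functors.
\end{lemma}

\begin{proof}
Let $I$ be the category of pairs $(A,a)$ with $A\in\Dscr$ and $a\in H(A)$. A
morphism $(A,a)\to(B,b)$ is a map $f:A\to B$ with $H(f)b=a$. This category is
nonempty, and $(A,a)$ and $(B,b)$ both map to $(A\oplus B,(a,b))$. Given two
morphisms $f,g:(A,a)\to(B,b)$, let $u:B\to C$ be the map to a cone of $f-g$.
Then $uf=ug$, and since $H(f-g)b=0$ we have $b=H(u)c$ for some $c\in H(C)$. So
$I$ is filtered.

The natural map $\varinjlim_{(A,a)\in I}\Hom(X,A)\to H(X)$ given by
$f\mapsto H(f)a$ is bijective: its inverse sends $x$ to the class of $\id_X$ at
the index $(X,x)$.
\end{proof}

\subsection{Exchanging colimits and products}
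Let $X=(X_s)_{s\in S}$ be a family of objects of $\Dscr$, indexed by an
arbitrary set. For a contravariant functor $F:\Dscr\to\Vect(k)$ we write
\[
F(X)=\prod_{s\in S}F(X_s).
\]
Shifts and direct sums of families are taken termwise.

\begin{proposition}\label{prop:exchange}
Assume that $\Dscr$ is $\Ext$-finite and that the filtered colimit
$H=\varinjlim_{i\in I}h_{A_i}$ has finite type. Let $E\in\Dscr$ and $n\ge1$.
Then for every family $X$ of objects of $\langle E\rangle_n$ the canonical map
\[
\theta_X:\varinjlim_i\bigl(h_{A_i}(X)\bigr)\longrightarrow H(X)
\]
is bijective.
\end{proposition}

\begin{proof}
Suppose first that $X_s=E[m_s]$ for all $s$, and put $S_m=\{s\mid m_s=m\}$.
There is a map, natural in $F$,
\[
\bigoplus_{m\in\ZZ}F(E[m])\otimes_k k^{S_m}\longrightarrow
\prod_{m\in\ZZ}F(E[m])^{S_m}=F(X),
\]
given on each summand by $v\otimes(\lambda_s)_s\mapsto(\lambda_sv)_s$. It is
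bijective when $\bigoplus_mF(E[m])$ is finite dimensional, hence for
$F=h_{A_i}$ and for $F=H$. Its source commutes with colimits in $F$. So
$\theta_X$ is bijective.

If the members of a family are finite direct sums, then listing their terms
separately does not change $\theta$. Moreover
$\theta_{X\oplus X'}=\theta_X\oplus\theta_{X'}$, so bijectivity passes to
termwise direct summands. This settles the case $n=1$.

Let $n>1$. By the remark on summands we may assume that there are exact
triangles $Y_s\to X_s\to Z_s\to Y_s[1]$ with $Y_s\in\langle E\rangle_{n-1}$ and
$Z_s\in\langle E\rangle_1$. For cohomological $F$, the product of their long
exact sequences is an exact sequence, natural in $F$,
\[
F(Y[1])\to F(Z)\to F(X)\to F(Y)\to F(Z[-1]).
\]
The filtered colimit of these sequences for $F=h_{A_i}$ is exact, and $\theta$
maps it to the sequence for $F=H$. The four outer maps are bijective by
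induction on $n$. By the five lemma so is $\theta_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $H=\varinjlim_{i\in I}h_{A_i}$ as in Lemma \ref{lem:colim}. Since
$\Dscr=\langle E\rangle_n$ for some $E$ and $n$, Proposition
\ref{prop:exchange} applies to every family of objects.

By Yoneda's lemma, the space of natural transformations from $H$ to a functor
$F$ is $\Nat(H,F)=\varprojlim_jF(A_j)$. In other words there is an exact
sequence, natural in $F$,
\[
0\to\Nat(H,F)\to\prod_{j}F(A_j)\to\prod_{j\to l}F(A_j),
\]
where the products run over the objects and the morphisms of $I$ respectively.
Compare the filtered colimit of these sequences for $F=h_{A_i}$ with the
sequence for $F=H$. By Proposition \ref{prop:exchange} the comparison is
bijective on both products. Hence it is bijective on the kernels:
\[
\varinjlim_i\Nat(H,h_{A_i})\xrightarrow{\ \sim\ }\Nat(H,H).
\]
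In particular $\id_H$ factors as $H\to h_{A_i}\to H$ for some $i$. Thus $H$ is
the image of an idempotent endomorphism of $h_{A_i}$, and by Yoneda's lemma
this comes from an idempotent endomorphism of $A_i$. As $\Dscr$ is Karoubian,
the latter is the projection onto a summand $B$ of $A_i$. Then $H\cong h_B$.
\end{proof}

\begin{remark}
Finite dimensionality was needed only in the first paragraph of the proof of
Proposition \ref{prop:exchange}. Over any commutative ring $k$, the map
$V\otimes_kk^S\to V^S$ is bijective for finitely presented $V$, since both
sides are right exact in $V$ and agree for $V=k$. So the theorem and its proof
remain valid over $k$ if ``finite dimensional'' is read as ``finitely
presented''. For noetherian $k$ this gives Rouquier's version of the theorem
\cite[Corollary 4.18]{Rouquier}.
\end{remark}

\subsection{An example}
The counter example of \cite[\S2.5]{BV} shows why the members of the family in
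Proposition \ref{prop:exchange} must lie in a single $\langle E\rangle_n$. Let
$R=k[[x]]$, and let $\Dscr\subset D(R)$ consist of the complexes whose total
cohomology has finite length. This category is $\Ext$-finite, and it is the
union of the classes $\langle k\rangle_n$. The injective module $J=k((x))/R$
defines a functor of finite type $H=\Hom_R(H^0(-),J)$.

Take $X_s=R/x^sR$ for $s\ge1$. A choice of embeddings $X_s\to J$ is an element
of $H(X)$. If it were in the image of $\theta_X$, then all these embeddings
would factor through one object $A\in\Dscr$. Every $R/x^sR$ would then embed in
the finite length module $H^0(A)$, which is impossible.

\begin{thebibliography}{9}

\bibitem{BV}
A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of
functors in commutative and noncommutative geometry}, Mosc. Math. J.
\textbf{3} (2003), no.~1, 1--36; arXiv:math/0204218.

\bibitem{Krause}
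H.~Krause, \emph{Tensor triangular geometry -- Notes for an Oberwolfach
Seminar}, arXiv:2605.19983.

\bibitem{Lenzing}
H.~Lenzing, \emph{Endlich pr\"asentierbare Moduln}, Arch. Math. (Basel)
\textbf{20} (1969), 262--266.

\bibitem{Letz}
J.~C. Letz, \emph{Brown representability for triangulated categories with a
linear action by a graded ring}, arXiv:2206.09646.

\bibitem{Modoi}
G.~C. Modoi, \emph{Brown--Adams representability for triangulated categories
with locally coherent cohomology}, arXiv:2405.06475.

\bibitem{Neeman}
A.~Neeman, \emph{Triangulated categories with a single compact generator and
two Brown representability theorems}, arXiv:1804.02240.

\bibitem{Rouquier}
R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory
\textbf{1} (2008), 193--256; arXiv:math/0310134.

\end{thebibliography}

\end{document}
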